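# Languages for Coordination-Free Queries and Optimal Proof Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the CALM theorem, a network can compute a query without coordination exactly when the query is monotone. One would therefore like a language in which every program is monotone and every monotone polynomial-time query has a polynomial-time program. We prove that such a language exists if and only if propositional logic has a p-optimal proof system. It is conjectured that no such system exists. For Datalog with negation we need no assumption: under the stratified, inflationary or well-founded semantics, every recursively enumerable class of monotone programs misses a monotone query, and even a first-order one. For unrestricted Dedalus programs, every such class either misses a monotone first-order query or spends a polynomial number of steps on it, where a constant number suffices. We also obtain a monotone first-order query that is definable neither in semi-positive Datalog nor in existential finite-variable infinitary logic.

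**Keywords:** CALM, Dedalus, Datalog, monotone query, effective syntax, optimal proof system

## 1 Introduction

In declarative networking, a distributed system is written as a set of Datalog-like rules. Ameloot, Van den Bussche, Marczak, Alvaro and Hellerstein (2015) gave the language Dedalus a semantics whose stable models describe exactly the fair executions of a program. A programmer wants all these models to agree on the output, preferably without making the nodes wait for each other.

Hellerstein's CALM conjecture proposed that this is possible exactly for the programs expressible in Datalog without negation (Hellerstein 2010). The theorem that was eventually proved says that it is possible exactly for the *monotone queries* (Ameloot et al. 2013). The conjecture named a language, whereas the theorem names an undecidable property. A compiler can only check a sufficient condition for that property, and several such conditions have been designed (Alvaro et al. 2011; Conway et al. 2012).

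**The question.** Is there a condition that loses nothing? It would have to accept only monotone programs, and to accept at least one efficient program for every monotone query that has one. Undecidability does not exclude this. Polynomial running time is undecidable too, yet machines with a polynomial clock express all of PTIME. The monotone queries in NP also have a language: guess a subset of the input and evaluate an existential second-order sentence on it. The difficulty is to stay within deterministic polynomial time, or within Datalog.

**Polynomial time.** We show that the monotone polynomial-time queries have a language if and only if there is a p-optimal propositional proof system (Theorem 5.1). Nothing is assumed about the form of the language, except that its programs can be listed and run. The existence of p-optimal proof systems has been open since Krajíček and Pudlák (1989), and the expected answer is negative (Pudlák 2017). Under this conjecture, every sound compiler check rejects all polynomial-time programs for some monotone query of the relational algebra.

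**Datalog and Dedalus.** For the usual dialects of Datalog with negation, we prove without any assumption that no complete check exists (Corollary 6.2). This follows from a lower bound for arbitrary Dedalus programs (Theorem 6.1). The same method gives a monotone first-order query outside semi-positive Datalog and its infinitary extension (Theorem 6.3). In particular, the CALM conjecture in its original wording already fails for queries without recursion.

**Approach.** We turn an instance of an NP problem into two databases $A$ and $B$, such that a solution gives an embedding of $A$ into $B$. A monotone program that accepts $A$ and rejects $B$ therefore proves that there is no solution. Conversely, every first-order definable family of unsolvable instances is handled in this way by a single monotone first-order query. So a complete language for monotone queries can reproduce any way of proving unsolvability.

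**Outline.** Section 2 reviews related work and Section 3 fixes definitions. Section 4 contains the construction. We apply it to polynomial time in Section 5, and to Datalog and Dedalus in Section 6. Section 7 discusses what remains open.

## 2 Related Work

Ameloot et al. (2013) prove the CALM theorem for networks of relational transducers. They also show that *oblivious* transducers compute exactly the monotone queries. Obliviousness is syntactic, but that result is about the oblivious transducers that are consistent on all networks, which is again a semantic condition. Continuing work of Zinn et al. (2012), Ameloot et al. (2016) show that nodes that know the distribution policy can compute without coordination exactly the *domain-distinct-monotone* queries. Our results cover this larger class too. Hellerstein (2026) extends CALM to general specifications, also by a semantic criterion.

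Several results show that a particular language is incomplete. Afrati et al. (1995) give monotone polynomial-time queries outside Datalog with inequalities. Dawar and Kreutzer (2008) give a fixpoint query that is preserved under homomorphisms and is not in Datalog. Ketsman and Koch (2020), whose motivation is closest to ours, give a monotone query in semi-positive Datalog that is not in positive Datalog. We treat all candidate languages at once, and our queries are first-order.

In model theory, domain-distinct-monotonicity is called preservation under extensions. Tait (1959) found a first-order sentence with this property on finite structures that is not equivalent to an existential sentence. Dawar and Sankaran (2021) found such sentences beyond every level of the quantifier alternation hierarchy. All these examples are expressible in semi-positive Datalog. The question whether this is always so goes back to Rosen and Weinstein (1995), and Theorem 6.3 answers it negatively.

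Sadowski (2002) characterizes p-optimal proof systems by enumerations of the easy sets of tautologies. Chen and Flum (2010) show that such a system exists if and only if one specific logic of Blass and Gurevich captures PTIME. Section 5.1 adapts their use of proofs to check a program on all inputs up to a given size. Our contribution to Theorem 5.1 is the converse, which starts from an arbitrary language.

Three further ingredients come from earlier work. Making a structure impossible to enlarge without a visible violation is the idea of Tait (1959); see Ajtai and Gurevich (1994) for a monotone version. Fast evaluation of fixpoints on complete binary trees is due to Lindell (1991); see also Dawar et al. (1995). The diagonalization in Section 6.2 is of the kind used by Messner (1999) against optimal algorithms for exponential-time problems.

## 3 Preliminaries

### 3.1 Queries

An *instance* $I$ over a schema is a finite set of facts. We write $|I|$ for the number of its facts and $\mathit{adom}(I)$ for the set of values occurring in them. A *query* is an isomorphism-invariant Boolean function on the instances over a schema. Formulas and programs contain no constants, and first-order quantifiers range over the active domain.

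A subinstance $I\subseteq J$ is *induced* if it contains every fact of $J$ whose values all lie in $\mathit{adom}(I)$. An *embedding* of $I$ into $J$ is an isomorphism from $I$ to an induced subinstance of $J$.

A query $Q$ is *monotone* if $Q(I)$ implies $Q(J)$ whenever $I\subseteq J$. It is *domain-distinct-monotone* if this holds whenever $I$ is an induced subinstance of $J$. Every monotone query is domain-distinct-monotone.

We use Fagin's theorem: an isomorphism-closed class of finite structures is in NP if and only if it is definable in existential second-order logic (Fagin 1974).

### 3.2 Datalog and Dedalus

We refer to Abiteboul et al. (1995, Chapters 14 and 15) for Datalog with negation. A program is *semi-positive* if it negates only input relations and equalities. Stratified programs, programs under the well-founded semantics, and sentences of least fixpoint logic can all be effectively translated to programs under the inflationary semantics. Under that semantics, all rules fire in parallel and derived facts accumulate.

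A Dedalus program $\mathcal P$ has three kinds of rules (Ameloot et al. 2015). The *deductive* rules form a stratified program that a node evaluates in each step. The *inductive* rules are then fired once, and their results are visible in the next step. The *asynchronous* rules are also fired once, and their results are sent as messages.

We need only one execution of $\mathcal P$ on an instance $I$, which we call the *canonical run*. The network has a single node $z\notin\mathit{adom}(I)$, and every message arrives in the next step. Formally, let
$$X_0=I\cup\{\mathtt{Id}(z),\mathtt{Node}(z)\}.$$
Let $Y_s\supseteq X_s$ be the result of the deductive rules on $X_s$. Then $X_{s+1}$ consists of $X_0$, the facts derived from $Y_s$ by inductive rules, and the facts sent to $z$ by asynchronous rules applied to $Y_s$.

This sequence is eventually periodic. The *running time* of $\mathcal P$ on $I$ is the number of distinct states $X_s$. We let $Q_{\mathcal P}(I)$ be true if the fact $\mathtt{Out}()$ belongs to all but finitely many $Y_s$.

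The canonical run is fair, so it corresponds to a stable model by the main theorem of Ameloot et al. (2015). Hence, if $\mathcal P$ computes a query in all stable models on all networks, that query is $Q_{\mathcal P}$.

We call $\mathcal P$ *inflationary* if every relation in the head of an inductive or asynchronous rule has an inductive rule that copies it to the next step. In that case $X_s\subseteq X_{s+1}$ for all $s$.

### 3.3 Effective Syntax and Proof Systems

A class of polynomial-time queries has an *effective syntax* if there is a recursively enumerable (r.e.) set of polynomial-time algorithms that compute precisely the queries of the class.

A *proof system* is a polynomial-time function from binary words onto the set of propositional tautologies (Cook and Reckhow 1979). A proof system $g$ is *p-optimal* if for every proof system $f$ there is a polynomial-time function $h$ such that $g(h(\pi))=f(\pi)$ for all $\pi$.

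## 4 From NP Problems to Monotone Queries

Let $\mathbb T_n$ be the complete binary tree with node set $\{0,1\}^{\le n}$. It has unary relations $\mathtt{Root}$ and $\mathtt{Leaf}$, the parent-child relation $E$, and the relation $L$ defined by $L(x,y)\Leftrightarrow |x|\le|y|$. For a schema $\sigma$, a *$\sigma$-tree* is a copy of some $\mathbb T_n$ together with arbitrary $\sigma$-relations on its nodes.

**Theorem 4.1.** *Let $\mathcal C$ be an isomorphism-closed class of $\sigma$-trees in NP. There are a schema $\mathcal D$ and polynomial-time maps $A$ and $B$, from $\sigma$-trees to instances over $\mathcal D$, such that:*

*(i) if $S\in\mathcal C$, then $A(S)$ embeds into $B(S)$;*

*(ii) for every first-order sentence $\chi$ with no model in $\mathcal C$, there is a monotone first-order query $Q_\chi$ over $\mathcal D$ that is true on $A(S)$ and false on $B(S)$ for every $\sigma$-tree $S\models\chi$.*

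The query $Q_\chi$ is monotone on all instances over $\mathcal D$, including those that encode nothing. We prove the theorem in the following subsections.

### 4.1 Constraints

We first express membership in $\mathcal C$ by clauses. We do so without ordering the nodes, because Section 6 needs the symmetries of the tree.

By Fagin's theorem, $\mathcal C$ is defined by a sentence $\exists\bar Z\,\theta$. Assume that $\theta$ is in negation normal form and uses the first-order variables $v_1,\dots,v_r$. Let $S$ be a $\sigma$-tree with node set $U$. We introduce the following propositional variables:

- $[Z,\bar b]$ for each possible fact $Z(\bar b)$ of a quantified relation;
- $[\eta,\bar a]$ for each subformula $\eta$ of $\theta$ and each $\bar a\in U^r$;
- $[\eta,\bar a,u]$ for each existential subformula $\eta$, each $\bar a\in U^r$ and each $u\in U$.

We take the unit clauses $[\theta,\bar a]$ and, for all $\eta$ and $\bar a$, the following clauses.

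- If $\eta$ is a literal over equality or a relation of $S$, and is false at $\bar a$, take $\neg[\eta,\bar a]$.
- If $\eta$ at $\bar a$ is the literal $Z(\bar b)$, take $[\eta,\bar a]\to[Z,\bar b]$. If it is $\neg Z(\bar b)$, take $[\eta,\bar a]\to\neg[Z,\bar b]$.
- If $\eta=\eta_1\wedge\eta_2$, take $[\eta,\bar a]\to[\eta_j,\bar a]$ for $j=1,2$.
- If $\eta=\eta_1\vee\eta_2$, take $[\eta,\bar a]\to[\eta_1,\bar a]\vee[\eta_2,\bar a]$.
- If $\eta=\forall v_j\,\eta'$, take $[\eta,\bar a]\to[\eta',\bar a[j:=u]]$ for each $u\in U$.
- If $\eta=\exists v_j\,\eta'$, take $[\eta,\bar a]\to[\eta,\bar a,\mathit{root}]$ and, for each $u\in U$,
$$[\eta,\bar a,u]\;\to\;[\eta',\bar a[j:=u]]\;\vee\bigvee_{u'\text{ child of }u}[\eta,\bar a,u'].$$

These clauses are satisfiable if and only if $S\in\mathcal C$. Indeed, read $[\eta,\bar a]$ as "$\eta$ holds at $\bar a$", and $[\eta,\bar a,u]$ as "$\eta$ has a witness at $\bar a$ in the subtree of $u$". Relations $\bar Z$ satisfying $\theta$ then give a satisfying assignment. Conversely, a satisfying assignment defines relations $\bar Z$. By induction on subformulas and subtrees, each variable set to true has a true reading, so $\theta$ holds.

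After padding tuples with the root and adding unused variables, the set of variables has the form $\mathit{Var}(S)=\Theta\times U^d$. The finite set $\Theta$ of *tags* and the number $d$ do not depend on $S$.

Each clause has at most four literals. For $\bar x\in\mathit{Var}(S)^4$ and $\bar\imath\in\{0,1\}^4$, call $(\bar x,\bar\imath)$ *forbidden* if $x_1\ne i_1\vee\dots\vee x_4\ne i_4$ is one of the clauses, up to order and repetition of literals. For fixed tags and bits, this is a first-order condition on $4d$ nodes. A *solution* is a map $s:\mathit{Var}(S)\to\{0,1\}$ such that no pair $(\bar x,s(\bar x))$ is forbidden. Thus
$$S\in\mathcal C\iff S\text{ has a solution.}\tag{1}$$

### 4.2 The Two Instances

Each variable will have two *tokens*. In $A(S)$, one of them is marked as chosen. In $B(S)$, they are labeled $0$ and $1$. Placing $A(S)$ inside $B(S)$ thus assigns a bit to each variable.

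The marks and labels must not obstruct the embedding. On the other hand, every instance between the two must display either all marks or all labels. The following example shows how we achieve this for one mark and one label.

**Example 4.2.** The sets $\{G_0(u)\}$ and $\{G_1(u)\}$ store a bit by *which* fact is present. The sets $\{G_0(u),G_1(u)\}$ and $\{G_0(u),G_1(u')\}$, with $u\neq u'$, store a bit by whether the two facts *share* their value. Up to renaming, each set of the first kind is contained in each set of the second kind. Adding the second fact erases the first bit and reveals the second. ∎

We use one such *cell* for each pair of a mark and a label. To erase one mark, all cells that store it must be filled, and this reveals every label.

The schema $\mathcal D$ has the relations $\mathtt{Root}$, $\mathtt{Leaf}$, $E$ and $L$, two relations $R$ and $\overline R$ for each $R\in\sigma$, and relations for facts of the forms
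$$\mathtt{Tok}(x,p),\qquad T(\mu_1,\mu_2,\mu_3,\mu_4;\,e),\qquad G_0(\lambda,\mu;\,u,e),\qquad G_1(\lambda,\mu;\,u,e).$$
Here $x$ is a variable, $p,u,e$ are values, and $\lambda,\mu,\mu_j$ are pairs of a variable and a value. When a variable occurs in a fact, its tag is part of the relation name and its $d$ nodes are arguments. So $\mathcal D$ is an ordinary finite schema.

**Common part.** Both instances contain the facts of $S$. Both contain $\overline R(\bar a)$ for each $R\in\sigma$ and each tuple $\bar a$ of nodes for which $R(\bar a)$ fails. For each $x\in\mathit{Var}(S)$, both contain $\mathtt{Tok}(x,p_x^0)$ and $\mathtt{Tok}(x,p_x^1)$, with two new values. We write $x^i$ for the token $(x,p_x^i)$.

Below, each occurrence of $*$ denotes a new value that is used nowhere else.

**The instance $A(S)$** also contains:

- $T(x_1^1,x_2^1,x_3^1,x_4^1;*)$ for every $\bar x\in\mathit{Var}(S)^4$;
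- $G_i(x^i,\mu;*,*)$ for every token $x^i$ and every token $\mu$.

**The instance $B(S)$** also contains:

- $T(x_1^{i_1},x_2^{i_2},x_3^{i_3},x_4^{i_4};*)$ for every pair $(\bar x,\bar\imath)$ that is not forbidden;
- $G_0(\lambda,y^j;u,*)$ and $G_1(\lambda,y^j;u',*)$ for all tokens $\lambda$ and $y^j$. The values $u,u'$ occur only in these two facts, and $u=u'$ if and only if $j=1$.

Both instances are computable in polynomial time.

**Claim 4.3.** *If $S\in\mathcal C$, then $A(S)$ embeds into $B(S)$.*

*Proof.* Let $s$ be a solution. Let $f$ fix the nodes, and put $f(p_x^1)=p_x^{s(x)}$ and $f(p_x^0)=p_x^{1-s(x)}$. Then $f$ permutes the tokens and maps the common part onto itself.

Send the $T$-fact for $\bar x$ to the $T$-fact for $(\bar x,s(\bar x))$, which exists because $s$ is a solution. Send the $G_i$-fact for $(\lambda,\mu)$ to the $G_i$-fact for $(f(\lambda),f(\mu))$. This defines $f$ on the remaining values. The map is injective, because different tuples of tokens have different images.

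Finally, consider a fact of $B(S)$ outside $f(A(S))$. It is a $T$-fact or a $G_i$-fact, and its last value occurs in no other fact. That value is therefore not in the image of $f$. So $f(A(S))$ is induced. ∎

### 4.3 The Query

Fix a sentence $\chi$ with no model in $\mathcal C$. We define $Q_\chi$ on an arbitrary instance $J$ over $\mathcal D$ by four tests and a final decision. The tests are made in order. A test may *accept*, which makes $Q_\chi(J)$ true, or *reject*, which makes it false. Otherwise it is *passed*. Informally, a test accepts when it finds too many facts and rejects when it finds too few.

**Test 1: tree.** Let $N_0=\{x\mid\mathtt{Root}(x)\in J\}$. Accept if $|N_0|\ge2$, and reject if $N_0=\emptyset$. Then, for $i=0,1,\dots$, put $U_i=N_0\cup\dots\cup N_i$ and perform two steps. A *child* of $y$ is any $y'$ with $E(y,y')\in J$.

*Step $(i,a)$.* Accept if $L(x,y)\in J$ for some $y\in N_i$ and $x\notin U_i$. Otherwise, reject if $L(x,y)\notin J$ for some $y\in N_i$ and $x\in U_i$.

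*Step $(i,b)$.* Accept if one of the following holds:

- some element of $N_i$ is in $\mathtt{Leaf}$, and some element of $N_i$ has a child;
- some element of $N_i$ has at least three children, or has a child in $U_i$;
- two different elements of $N_i$ have a common child.

Otherwise there are three cases. If all elements of $N_i$ are in $\mathtt{Leaf}$, the test is passed with result $U=U_i$. If all have two children, continue with the set $N_{i+1}$ of these children. In the remaining case, reject.

The test terminates because the sets $U_i$ grow. If it is passed, the relations $\mathtt{Root},\mathtt{Leaf},E,L$ restricted to $U$ form a copy of some $\mathbb T_n$.

**Test 2: relations.** Consider all $R\in\sigma$ and all tuples $\bar a$ over $U$ of the right arity. Accept if $J$ contains both $R(\bar a)$ and $\overline R(\bar a)$ for one of them. Otherwise, reject if $J$ contains neither fact for one of them. If the test is passed, its result is the $\sigma$-tree $S$ that $J$ defines on $U$.

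**Test 3: tokens.** Accept if some $x\in\mathit{Var}(S)$ has at least three values $p$ with $\mathtt{Tok}(x,p)\in J$. Otherwise, reject if some $x$ has fewer than two. If the test is passed, its result is the set of these pairs $(x,p)$, which we call the tokens of $J$.

**Test 4: cells.** For tokens $\lambda$ and $\mu$, the *cell* $(\lambda,\mu)$ is the set of facts of the form $G_i(\lambda,\mu;u,e)$ in $J$. Accept if some cell contains two facts with the same $i$. Otherwise, reject if some cell is empty.

**Decision.** Suppose that all tests are passed. A cell is now either *single*, with one fact, or *double*, with one $G_0$-fact and one $G_1$-fact. The *value* of a single cell is the index $i$ of its fact. The value of a double cell is $1$ if its two facts have the same $u$, and $0$ otherwise.

The *row* of $\lambda$ consists of all cells $(\lambda,\mu)$. It is *full* if all its cells are double. In that case, let $b_\lambda(\mu)$ be the value of the cell $(\lambda,\mu)$. Let $T_J$ be the set of 4-tuples of tokens that have a $T$-fact in $J$. Consider two conditions.

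$(\alpha)$ No row is full. For each $\lambda$, all single cells in the row of $\lambda$ have the same value $a(\lambda)$. Each variable has exactly one token $\lambda$ with $a(\lambda)=1$, called its *chosen* token. Every 4-tuple of chosen tokens is in $T_J$.

$(\beta)$ There are a token $\lambda$ with a full row and a tuple $\bar\mu\in T_J$, with underlying variables $\bar x$, such that $(\bar x,b_\lambda(\bar\mu))$ is forbidden.

We let $Q_\chi(J)$ be true if and only if $S\models\chi$ and at least one of $(\alpha)$ and $(\beta)$ holds.

### 4.4 Correctness

**Claim 4.4.** *If $S\models\chi$, then $Q_\chi$ is true on $A(S)$ and false on $B(S)$.*

*Proof.* Both instances pass all tests, with tree $S$ and tokens $x^i$. In $A(S)$ all cells are single and $a(x^i)=i$, so $(\alpha)$ holds. In $B(S)$ all rows are full, so $(\alpha)$ fails. There we have $b_\lambda(y^j)=j$ for every $\lambda$, so $(\beta)$ fails by the choice of the $T$-facts. ∎

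**Claim 4.5.** *The query $Q_\chi$ is monotone.*

*Proof.* Let $I\subseteq J$, and suppose that $Q_\chi(I)$ is true.

*Tests.* Consider a test, or a step of Test 1, that both instances reach with the same earlier results. Given those results, its acceptance condition asks only for the presence of facts. So if it accepts $I$, it accepts $J$.

Suppose that $I$ gets through this step and that $J$ is not accepted there. Then $J$ gets through with the same result:

- It has the same single root, and it has all required $L$-facts.
- If all of $N_i$ is in $\mathtt{Leaf}$ in $I$, this is also true in $J$. If all elements of $N_i$ have two children in $I$, then in $J$ they have exactly these children and none of them is in $\mathtt{Leaf}$.
- Of each pair $R(\bar a),\overline R(\bar a)$, it contains just the fact that $I$ contains.
- It has the same two tokens for each variable, and no empty cell.

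By induction along the steps, either some test accepts $J$, and we are done, or both instances pass all tests with the same $S$ and the same tokens.

*Decision.* In the latter case $S\models\chi$ and $T_I\subseteq T_J$. Every double cell of $I$ is unchanged in $J$. Every single cell of $J$ is the same single cell in $I$, because $I$ has no empty cells. In particular, if $(\beta)$ holds in $I$, it holds in $J$.

Suppose that $(\alpha)$ holds in $I$. If $J$ has no full row, then each row retains a single cell, and $(\alpha)$ holds in $J$ with the same function $a$.

Otherwise, let $\lambda$ have a full row in $J$. For each variable $x$, let $\mu_x$ be its chosen token in $I$, and put $s(x)=b_\lambda(\mu_x)$. Since $S\models\chi$, we have $S\notin\mathcal C$. By (1), some pair $(\bar x,s(\bar x))$ is forbidden. The tuple $(\mu_{x_1},\dots,\mu_{x_4})$ is in $T_I\subseteq T_J$. Hence $(\beta)$ holds in $J$. ∎

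**Claim 4.6.** *The query $Q_\chi$ is first-order.*

*Proof.* Only Test 1 involves an iteration. Call a value $y$ *good* if the set $L_y=\{x\mid L(x,y)\in J\}$ has the following properties.

1. We have $y\in L_y$, and $L_x\subseteq L_y$ for every $x\in L_y$.
2. The relation $L$ is a total preorder on $L_y$. Its least equivalence class is a singleton, and equals the set of all values in $\mathtt{Root}$.
3. Let $N$ be a class other than the greatest. No element of $N$ is in $\mathtt{Leaf}$, each has exactly two children in $J$, and different elements have no common child. These children form exactly the next class.

Goodness is first-order, since a class can be named by one of its elements.

We show that $y$ is good if and only if $y\in N_i$ for some $i$ such that Test 1 gets through step $(i,a)$. If the test gets through that step, then $L_x=U_j$ for all $j\le i$ and $x\in N_j$. Together with the earlier steps $(j,b)$, this gives properties 1–3 for each $y\in N_i$.

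Conversely, let $y$ be good. Since $J$ is finite, the classes of $L_y$ can be listed as $C_0<\dots<C_i$, with $y\in C_i$. By properties 1 and 2, we have $C_0=N_0$ and $L_x=C_0\cup\dots\cup C_j$ for $x\in C_j$. Using property 3, induction on $j\le i$ shows that $N_j=C_j$ and that the test gets through step $(j,a)$.

If no value is good, Test 1 therefore ends at the initial check or at step $(0,a)$, and its outcome is first-order. Otherwise, let $(i,a)$ be the last such step that the test gets through. Then $U_i$ is the set of good values, and $N_i$ is its greatest class. The test ends at step $(i,b)$ or $(i+1,a)$, and these steps are first-order conditions on $U_i$ and $N_i$.

So the outcome of Test 1 and the set $U$ are first-order definable. The other tests and the decision quantify only over nodes, variables, tokens and values. They evaluate $\chi$ and the condition "forbidden" by relativizing quantifiers to $U$. Tags and bits are handled by finite conjunctions and disjunctions. ∎

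Claims 4.3–4.6 prove Theorem 4.1.

## 5 Polynomial Time

We can now state the main result.

**Theorem 5.1.** *There is a schema $\mathcal D_1$ for which the following are equivalent.*

*(a) There is a p-optimal proof system.*

*(b) Over every schema, the monotone polynomial-time queries have an effective syntax.*

*(c) Over every schema, the domain-distinct-monotone polynomial-time queries have an effective syntax.*

*(d) There is an r.e. set of algorithms, each computing a domain-distinct-monotone query over $\mathcal D_1$, that contains a polynomial-time algorithm for every monotone first-order query over $\mathcal D_1$.*

Statement (d) asks very little of a language. It may contain slow programs, it need only guarantee the weaker kind of monotonicity, and it need only cover first-order queries. Clearly each of (b) and (c) implies (d). Section 5.1 derives (b) and (c) from (a), and Section 5.2 derives (a) from (d).

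### 5.1 Proof System to Syntax

Let $g$ be p-optimal, and fix a schema. Let $M$ be a machine with a polynomial clock. Call $M$ *correct at $m$* if the following holds for all instances $I,J$ with values in $\{1,\dots,m\}$ and all permutations $\rho$ of that set: if $\rho(I)\subseteq J$ and $M$ accepts $I$, then $M$ accepts $J$.

For fixed $M$, failure to be correct at $m$ is an NP property of $1^m$. The Cook–Levin construction gives a formula $\tau_{M,m}$, computable in time polynomial in $m$, that is a tautology if and only if $M$ is correct at $m$.

For each such $M$ and each polynomially clocked function $h$, we define an algorithm $M_h$. On an instance $J$ with $m$ values, it checks whether
$$g(h(1^j))=\tau_{M,j}\qquad\text{for all }0\le j\le m.\tag{2}$$
If (2) fails, it accepts. Otherwise it renames the values of $J$ to $1,\dots,m$ and runs $M$. These algorithms form an r.e. set, and each runs in polynomial time.

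**Every $M_h$ computes a monotone query.** Suppose that $M_h$ accepts $I$, and that $I$ is isomorphic to a subinstance of $J$. Let $m=|\mathit{adom}(J)|$. If (2) fails for $J$, then $J$ is accepted. Otherwise (2) also holds for $I$, so $M$ accepts the renamed copy of $I$. Moreover, $\tau_{M,m}$ is a value of $g$, so $M$ is correct at $m$. Thus $M$ accepts the renamed copy of $J$. This proves both isomorphism invariance and monotonicity.

**Every monotone polynomial-time query is obtained.** Let $M$ compute such a query. Then all $\tau_{M,m}$ are tautologies. Define $f(1^m)=\tau_{M,m}$ and $f(0\pi)=g(\pi)$, and map all other words to a fixed tautology. This is a proof system. By p-optimality, some polynomial-time $h$ satisfies (2) for all $m$. Then $M_h$ computes the same query as $M$.

This proves (b). For (c), use induced subinstances throughout.

### 5.2 Syntax to Proof System

Let $\sigma$ consist of a binary relation $<$, unary relations $P_0$ and $P_1$, and a ternary relation $W$. A $\sigma$-tree *spells* a binary word $w$ if $<$ linearly orders its nodes, there are at least $|w|$ nodes, and $P_i$ contains exactly the $j$-th nodes with $j\le|w|$ and $w_j=i$.

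Let $\mathcal C$ be the class of $\sigma$-trees that spell a word that is not a tautology. This class is in NP. Theorem 4.1 gives a schema, which we call $\mathcal D_1$, and maps $A$ and $B$.

Let $\Gamma$ be a set as in (d), and fix an enumeration of it. We define a function $g$ on triples $(i,S,1^t)$. It checks that:

1. $S$ is a $\sigma$-tree that spells some word $w$;
2. the enumeration produces its $i$-th algorithm within $t$ steps;
3. this algorithm accepts $A(S)$ and rejects $B(S)$, each within $t$ steps.

If all checks succeed, $g$ returns $w$. On every other input it returns a fixed tautology. The function $g$ is computable in polynomial time.

**Claim 5.2.** *Every value of $g$ is a tautology.*

*Proof.* Suppose that the checks succeed and that $w$ is not a tautology. Then $S\in\mathcal C$, so $A(S)$ embeds into $B(S)$. The algorithm computes a domain-distinct-monotone query and accepts $A(S)$. It therefore accepts $B(S)$, contradicting check 3. ∎

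**Claim 5.3.** *For every proof system $f$ there is a polynomial-time function $h$ with $g\circ h=f$.*

*Proof.* Fix a one-tape polynomial-time machine for $f$. Number the finitely many possible contents of a tape square, where the content includes the state if the head is on that square. Using $<$ to identify nodes with numbers, read $W(t,j,c)$ as "at time $t$, square $j$ has content $c$".

Let $\chi_f$ say that the tree spells a word $w$, and that $W$ is the table of a computation with output $w$. In detail:

- each square has exactly one content at each time;
- the first row is an initial configuration for some binary input;
- each further row follows from the previous one, with the head staying inside the table and halting configurations being repeated;
- the last row is halting, and holds $w$ followed by blanks.

These are first-order conditions. Every $\sigma$-tree satisfying $\chi_f$ spells a value of $f$, so $\chi_f$ has no model in $\mathcal C$. Theorem 4.1(ii) gives a monotone first-order query $Q_{\chi_f}$. By (d), $\Gamma$ contains a polynomial-time algorithm for this query, say the $i$-th.

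Given $\pi$, run the machine for $f$ on $\pi$. Write its computation table on an ordered complete binary tree of sufficient, polynomial size. This yields in polynomial time a $\sigma$-tree $S_\pi\models\chi_f$ that spells $f(\pi)$. The $i$-th algorithm accepts $A(S_\pi)$ and rejects $B(S_\pi)$. Since $i$ is fixed, there is a polynomial $q$ such that
$$g\bigl(i,S_\pi,1^{q(|\pi|)}\bigr)=f(\pi)\qquad\text{for all }\pi.$$
Let $h(\pi)$ be this triple. ∎

Claim 5.3, applied to any proof system, shows that every tautology is a value of $g$. So $g$ is a p-optimal proof system, and Theorem 5.1 is proved.

**Remark 5.4 (Aggregation).** Statement (a) is also equivalent to the existence, over every schema, of an r.e. set of sentences of fixpoint logic with counting that define exactly the monotone queries of that logic. Such a set gives (d). Conversely, condition (2) is a polynomial-time property of $1^m$, and is therefore effectively expressible on the ordered number sort of the logic. So the construction of Section 5.1 stays inside the logic.

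**Remark 5.5 (Other consequences).** A p-optimal proof system exists if $\mathrm E=\mathrm{NE}$ (Krajíček and Pudlák 1989). Its existence implies that UP has a many-one complete problem (Köbler et al. 2003) and that there is a logic for PTIME (Chen and Flum 2010). A language for the monotone polynomial-time queries would therefore have both consequences, and a proof that none exists would separate P from NP.

## 6 Datalog and Dedalus

A Datalog program respects the symmetries of its input. This lets us dispense with assumptions from complexity theory.

**Theorem 6.1.** *There are a schema $\mathcal D_2$ and a constant $\varepsilon>0$ with the following property. Let $\Gamma$ be an r.e. set of Dedalus programs with input schema $\mathcal D_2$, such that $Q_{\mathcal P}$ is domain-distinct-monotone for all $\mathcal P\in\Gamma$. Then there is a monotone first-order query $Q$ such that every $\mathcal P\in\Gamma$ with $Q_{\mathcal P}=Q$*

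*(i) is not inflationary, and*

*(ii) has running time at least $|I|^\varepsilon$ on infinitely many instances $I$.*

By contrast, every monotone first-order query has an inflationary, coordination-free program with constant running time. That program broadcasts the input, stores what arrives, and evaluates the query by deductive rules.

**Corollary 6.2.** *Consider Datalog with negation under the stratified, inflationary or well-founded semantics, or least fixpoint logic. Every r.e. set of programs of such a language that compute only domain-distinct-monotone queries over $\mathcal D_2$ misses some monotone first-order query. In particular, no r.e. fragment of the language expresses exactly its monotone queries, or exactly its domain-distinct-monotone queries.*

*Proof.* Translate the programs effectively to the inflationary semantics. Make every rule inductive, and add a copying rule for every relation in a rule head. Deductive rules provide the active domain of the input and equality on it. The canonical run of the resulting inflationary Dedalus program goes through the stages of the original fixpoint computation. Now apply Theorem 6.1(i). ∎

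Let $\exists L^k_{\infty\omega}$ consist of the formulas with $k$ variables that are built from atoms, equalities and their negations by existential quantifiers and arbitrary conjunctions and disjunctions. Every semi-positive Datalog query is definable in $\exists L^k_{\infty\omega}$ for some $k$ (Kolaitis and Vardi 1995; Rosen and Weinstein 1995).

**Theorem 6.3.** *There is a monotone first-order query that is not definable on finite instances in $\exists L^k_{\infty\omega}$ for any $k$. Hence it is not expressible in semi-positive Datalog.*

Both theorems use the same instances. Let $M_0,M_1,\dots$ be a standard enumeration of the deterministic multitape Turing machines, and let
$$K=\{\,w\mid w=1^e0v\text{ for some }e\text{ and }v,\text{ and }M_e\text{ accepts }w\text{ within }2^{|w|}\text{ steps}\,\}.$$
This language is decidable in time $2^{O(|w|)}$.

Let $\sigma$ have a single unary relation $P$. For a word $w$ of length $n$, let $S_w$ be $\mathbb T_n$ with $P$ containing the nodes of those depths $j\ge1$ for which $w_j=1$. Let $\mathcal C$ consist of the copies of the trees $S_w$ with $w\in K$. Since $S_w$ has at least $2^n$ nodes, $\mathcal C$ is decidable in polynomial time.

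Apply Theorem 4.1 and call the resulting schema $\mathcal D_2$. Write $A_w=A(S_w)$ and $B_w=B(S_w)$. Fix a constant $c$ such that both instances have at most $2^{cn}$ facts for all $n\ge1$.

### 6.1 Evaluation up to Symmetry

Every value of $A_w$ or $B_w$ can be named by a tag from a fixed finite set and a tuple of nodes, whose length depends only on the tag. A node names itself. A new value is named by the variables, bits and position for which it was introduced. The network node $z$ gets a tag of its own and the empty tuple.

The automorphisms of $\mathbb T_n$ act on these names. Call a relation on values *invariant* if all these automorphisms preserve it.

**Claim 6.4.** *Let $n=|w|$. For each fixed arity, the tuples of values form polynomially many orbits in $n$, and invariant relations have canonical representations of polynomial size. A fixed first-order formula over $A_w$, $B_w$ and further invariant relations defines an invariant relation. Its representation is computable in time polynomial in $n$, from $w$ and the representations of the further relations.*

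*Proof.* We first consider relations on nodes. The *pattern* of a $k$-tuple of nodes is the matrix whose entry $(i,j)$ is the length of the longest common prefix of components $i$ and $j$. There are at most $(n+1)^{k^2}$ patterns. Automorphisms preserve patterns. Two tuples with the same pattern span isomorphic rooted subtrees, and the isomorphism extends to $\mathbb T_n$. So patterns correspond to orbits. We represent an invariant relation by the sorted list of its patterns.

Given a tuple, every pattern of an extension by one node is realized by a node of the form $v0^j$ or $v10^j$, where $v$ is empty or a prefix of a component. There are polynomially many such nodes. Hence we can list representatives of all orbits of a fixed arity, and a quantifier need only range over these nodes. An atom is evaluated from the nodes and $w$, or by looking up a pattern. This proves the claim for formulas over $S_w$ and invariant relations on nodes.

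Now split each relation on values according to the tags of its arguments. By Sections 4.1 and 4.2, the relations and active domains of $A_w$ and $B_w$ become relations on nodes that are defined in $S_w$ by fixed first-order formulas. A formula about values likewise becomes a fixed finite list of formulas about nodes. ∎

**Claim 6.5.** *Let $I$ be $A_w$ or $B_w$, and let $t$ be the running time of a Dedalus program $\mathcal P$ on $I$. From $\mathcal P$ and $w$ one can compute $Q_{\mathcal P}(I)$ in time $t^2\,p(|w|)$, where the polynomial $p$ depends only on $\mathcal P$. If $\mathcal P$ is inflationary, then $t$ is bounded by a polynomial in $|w|$.*

*Proof.* We simulate the canonical run on the representations of Claim 6.4. Firing a set of rules once is a first-order operation. While a deductive stratum is evaluated, every iteration but the last adds an orbit. So $Y_s$ and $X_{s+1}$ are computed from $X_s$ in time polynomial in $|w|$.

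We compare each new state with all earlier states until one repeats. Then we check whether $\mathtt{Out}()$ is derived in every step of the cycle. This gives the time bound.

If $\mathcal P$ is inflationary, each new state adds an orbit, which bounds $t$. ∎

### 6.2 Diagonalization

**Lemma 6.6.** *Let $V$ be a machine that takes pairs $(i,w)$ and never accepts when $w\in K$. There is a monotone first-order query $Q$ over $\mathcal D_2$ such that, for every $i$, infinitely many words $w$ satisfy both of the following:*

- *$Q$ is true on $A_w$ and false on $B_w$;*
- *$V$ does not accept $(i,w)$ within $2^{|w|-1}$ steps.*

*Proof.* Consider the machine that runs $V$ on $(i,w)$ when its input has the form $w=1^m01^i0^j$ with $j\ge1$, and that rejects all other inputs. It uses only linear time in addition to the time of $V$. Let $e$ be its index.

No word $w$ beginning with $1^e0$ is in $K$. Otherwise $M_e$ would accept $w$, so $V$ would accept some pair $(i,w)$ with $w\in K$.

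Let $\chi$ say that the tree has depth at least $e+1$, that all nodes of depths $1,\dots,e$ are in $P$, and that no node of depth $e+1$ is. This first-order sentence holds in $S_w$ exactly when $w$ begins with $1^e0$. So it has no model in $\mathcal C$. Take $Q=Q_\chi$.

Fix $i$, and consider the words $w=1^e01^i0^j$. They satisfy the first condition by Theorem 4.1(ii). If $j$ is large and $V$ accepts $(i,w)$ within $2^{|w|-1}$ steps, then $M_e$ accepts $w$ within $2^{|w|}$ steps. This would put $w$ in $K$. So the second condition holds for all large $j$. ∎

### 6.3 Proof of Theorem 6.1

On input $(i,w)$, let $V$ find the $i$-th program $\mathcal P$ of $\Gamma$. It computes $Q_{\mathcal P}(A_w)$ and $Q_{\mathcal P}(B_w)$ by Claim 6.5, and accepts if the first is true and the second is false. If $w\in K$, then $A_w$ embeds into $B_w$, so $V$ does not accept. Let $Q$ be given by Lemma 6.6.

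Suppose that the $i$-th program $\mathcal P$ satisfies $Q_{\mathcal P}=Q$. For infinitely many $w$, the machine $V$ then accepts $(i,w)$, but takes more than $2^{|w|-1}$ steps to do so. Let $t_w$ be the larger of the running times of $\mathcal P$ on $A_w$ and $B_w$. By Claim 6.5, there is a polynomial $p$ such that
$$t_w^2\,p(|w|)>2^{|w|-1}$$
for these words. So $t_w\ge2^{|w|/3}$ for infinitely many $w$.

By Claim 6.5 again, $\mathcal P$ is not inflationary. Both instances have at most $2^{c|w|}$ facts, so (ii) holds with $\varepsilon=1/(3c)$. ∎

### 6.4 Proof of Theorem 6.3

We use the existential $k$-pebble game from $A_w$ to $B_w$. In each round, Spoiler places or moves one of $k$ pebbles in $A_w$, and Duplicator answers with the corresponding pebble in $B_w$. Spoiler wins if the pebbled pairs ever fail to form a partial isomorphism. If Spoiler has no winning strategy, then every $\exists L^k_{\infty\omega}$-sentence true in $A_w$ is true in $B_w$ (Kolaitis and Vardi 1995; Rosen and Weinstein 1995).

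Let $V$ accept $(k,w)$ if Spoiler has a winning strategy. For $w\in K$, Duplicator can follow an embedding, so $V$ does not accept.

For fixed $k$, the positions won by Spoiler form the least fixpoint of a first-order operator on relations of arity at most $2k$. All stages of this fixpoint are invariant, and each stage but the last adds an orbit. By Claim 6.4, $V$ can therefore run in time polynomial in $|w|$ for each fixed $k$.

Let $Q$ be given by Lemma 6.6, and suppose that it is definable in $\exists L^k_{\infty\omega}$. Then $V$ accepts $(k,w)$ in polynomial time whenever $Q$ is true on $A_w$ and false on $B_w$. This contradicts the lemma. ∎

## 7 Discussion

The CALM theorem says which queries need no coordination. We have shown that no Datalog fragment captures those that Datalog with negation can express, and that an efficient language for all polynomial-time ones exists exactly when a p-optimal proof system does. Any given sound check can be extended by one more monotone query, but for Datalog no extension is complete.

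Allowing programs to carry proofs does not change this. For any sound, recursively axiomatized theory, the provably monotone programs form an r.e. set. So there is a monotone first-order query such that the theory proves monotonicity of no stratified Datalog program computing it. If there is no p-optimal proof system, the same holds with arbitrary polynomial-time algorithms in place of Datalog programs.

For unrestricted Dedalus, Theorem 6.1 gives a slowdown. It does not exclude an r.e. class of possibly very slow programs that expresses exactly the monotone Dedalus queries. Such programs can run for superpolynomially many steps on $A_w$ and $B_w$, which is too long for our diagonalization. We leave this case open.

Finally, our construction uses inequality, both to count facts and to read double cells. It therefore does not apply to the queries preserved under homomorphisms. We do not know whether an effective syntax for the polynomial-time queries of that class also yields a p-optimal proof system.
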